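\documentclass[runningheads, envcountsame]{llncs}
\usepackage[hidelinks]{hyperref}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\uqn}{qn_u}
\DeclareMathOperator{\lqn}{qn_\ell}
\DeclareMathOperator{\pn}{pn}
\DeclareMathOperator{\upn}{pn_u}
\DeclareMathOperator{\lpn}{pn_\ell}
\DeclareMathOperator{\len}{len}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The Page Number of Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{page number} of a graph is the least $k$ for which its vertices can be ordered and its edges split into $k$ sets without crossings. Its value for the complete bipartite graph $K_{m,n}$ has been open since 1979. For $K_{n,n}$, it was known to lie between $n/2-\Oh(1)$ and $2n/3+1$.

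We solve the problem asymptotically. The page number of $K_{m,n}$ with $m\leq n$ is $m+n-\sqrt{m^2+n^2}+o(m)$, so that of $K_{n,n}$ is $(2-\sqrt2)n+o(n)$. The lower bound follows from a general result: a bipartite graph with $N$ vertices and $k\leq N$ pages has at most $(k+2)N-k^2/2$ edges. We also treat the local and union variants, which Felsner, Merker, Ueckerdt, and Valtr asked for. The local and the union queue number of $K_{m,n}$ are asymptotically half its page number, and the local and the union page number of $K_{n,n}$ are $7n/16\pm\Oh(1)$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $G$ be a graph with a vertex ordering $\prec$. For vertices $u\prec v\prec x\prec y$,
\begin{itemize}
 \item the edges $ux$ and $vy$ \emph{cross}, and
 \item the edges $uy$ and $vx$ \emph{nest}.
\end{itemize}
An edge set without crossing pairs is a \emph{page}, and one without nesting pairs is a \emph{queue}. The \emph{page number} $\pn(G)$, also known as stack number or book thickness, is the least number of pages that partition $E(G)$, minimized over all vertex orderings. The \emph{queue number} $\qn(G)$ is defined in the same way with queues.

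For complete and complete bipartite graphs, three of the four resulting values were found in the papers that founded the subject. We have $\pn(K_n)=\lceil n/2\rceil$ for $n\geq4$~\cite{bk-79}, as well as $\qn(K_n)=\lfloor n/2\rfloor$ and $\qn(K_{m,n})=\lceil m/2\rceil$ for $m\leq n$~\cite{hr-92}. The fourth has remained open. Bernhart and Kainen~\cite{bk-79} gave the first bounds on $\pn(K_{m,n})$ in 1979. Muder, Weaver, and West~\cite{mww-88} proved $\pn(K_{m,n})\leq\lceil(2m+n)/4\rceil$ and conjectured that their construction is optimal. Enomoto, Nakamigawa, and Ota~\cite{eno-97} refuted this in 1997 by showing $\pn(K_{n,n})\leq\lfloor 2n/3\rfloor+1$. They also proved that the least $n$ with $\pn(K_{m,n})=m$ is $m^2/4+\Oh(m^{7/4})$. De Klerk, Pasechnik, and Salazar~\cite{kps-14} settled some small cases by computer. To our knowledge, the coefficient $2/3$ has not been improved, and neither has the coefficient $1/2$ in the lower bound. The latter comes from the fact that a graph with $N\geq 3$ vertices and $k$ pages has at most $(k+1)N-3k$ edges~\cite{bk-79}.

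Merker and Ueckerdt~\cite{mu-19,mu-20} introduced two relaxations of these parameters. The \emph{local page number} $\lpn(G)$ allows any number of pages and minimizes the largest number of pages that meet a single vertex. The \emph{union page number} $\upn(G)$ counts \emph{union pages}, that is, edge sets in which every connected component is a page. Using queues instead gives the \emph{local queue number} $\lqn(G)$ and the \emph{union queue number} $\uqn(G)$. Felsner, Merker, Ueckerdt, and Valtr~\cite{fmuv-21} studied these four parameters for $K_n$. They close by pointing to the unresolved page number of complete bipartite graphs and by asking for the local and union parameters of these graphs.

\subsubsection*{Outline.}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:page-number} contains the main result, namely matching lower and upper bounds on the page number. Local and union queue numbers are the subject of Section~\ref{sec:local-queue}, and local and union page numbers that of Section~\ref{sec:local-page}.

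\subsubsection*{Our results.}
We determine the page number of $K_{m,n}$ up to a term of lower order. For $K_{n,n}$, the leading coefficient is $2-\sqrt2\approx0.58579$, so neither of the earlier bounds is tight.

\begin{theorem}\label{thm:page-number}
For $1\leq m\leq n$ and $n\geq2$, we have
\[
 m+n-\sqrt{m^2+n^2}-3<\pn(K_{m,n})\leq m+n-\sqrt{m^2+n^2}+\Oh\Big(\frac{n}{(\log n)^{1/3}}\Big).
\]
In particular, $\pn(K_{n,n})=(2-\sqrt2)n+o(n)$.
\end{theorem}

If $n$ is much larger than $m$, then the trivial bound $\pn(K_{m,n})\leq m$ is better, as it exceeds the main term by at most $m^2/(2n)$. Using it for $n\geq m(\log m)^{1/6}$ shows that the error is $o(m)$ as $m\to\infty$, uniformly in $n\geq m$.

For the upper bound, we read a vertex ordering as a binary word and relate crossing edges to common subsequences. For $m=n$, the ordering is assembled from words that Bukh, Guruswami, and H{\aa}stad~\cite{bgh-17} designed for codes correcting deletions. For $m<n$, we need an unbalanced version of their words. The lower bound comes from an edge bound for all bipartite graphs. In contrast to the bound of Bernhart and Kainen, it contains a term that is quadratic in the number of pages.

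\begin{theorem}\label{thm:density}
Let $G$ be a bipartite graph with classes of sizes $m\leq n$, and let $1\leq k\leq m+n$ be an integer with $\pn(G)\leq k$. Then
\[
 |E(G)|\leq k(m+n)-\frac{k^2}{2}+4m.
\]
\end{theorem}

The coefficient $1/2$ is best possible, see the end of Section~\ref{sec:page-number}. Our other two results address the question of Felsner et al.

\begin{theorem}\label{thm:local-queue}
For $1\leq m\leq n$, we have
\[
 \rho\leq\lqn(K_{m,n})\leq\uqn(K_{m,n})\leq\rho+\Oh(\sqrt n),
 \quad\text{where }\rho=\frac{m+n-\sqrt{m^2+n^2}}{2}.
\]
\end{theorem}

\begin{theorem}\label{thm:local-page}
For $n\geq1$, we have
\[
 \frac{7}{16}n-\frac12\leq\lpn(K_{n,n})\leq\upn(K_{n,n})\leq\frac{7}{16}n+44.
\]
\end{theorem}

\section{Preliminaries}
\label{sec:prel}

Throughout, $m\leq n$ and $N=m+n$. We write $x_+=\max\{x,0\}$, and all constants hidden by $\Oh(\cdot)$ are absolute. Unless stated otherwise, the vertices are $1,\dots,N$ in this order. An ordered bipartite graph then determines a word $w=w_1\cdots w_N$, where $w_i=0$ for the vertices in the class of size $m$ and $w_i=1$ for the others. We call the vertices \emph{zeros} and \emph{ones} accordingly. A pair $i<j$ with $w_i\neq w_j$ is \emph{mixed}.

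For a letter $s\in\{0,1\}$, let $\bar s=1-s$. The \emph{complement} of a word is obtained by changing every letter. A \emph{factor} of a word consists of consecutive letters, whereas a \emph{subsequence} may skip letters. A \emph{run} is a maximal factor of equal letters.

A star is both a page and a queue in every vertex ordering. Hence $\pn(K_{m,n})\leq m$, adding a vertex raises the page number by at most one, and a star forest is always a union page and a union queue. We also have $\lpn(G)\leq\upn(G)$ and $\lqn(G)\leq\uqn(G)$. As in~\cite[Proposition~1]{fmuv-21}, we dispose of sparse sets of leftover edges with the following fact. It holds by the theorem of Nash-Williams~\cite{n-64} and because every forest splits into two star forests.

\begin{proposition}\label{prop:stars}
Let $d$ be an integer. If every edge of a graph can be charged to one of its endpoints so that no vertex is charged more than $d$ times, then the edges can be partitioned into $2d+2$ star forests.
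\end{proposition}

\section{Page Number}
\label{sec:page-number}

\subsection{Lower Bound}

We begin with Theorem~\ref{thm:density}. Fix a word $w$ of length $N$ with $m$ zeros and an integer $1\leq k\leq N$. We assign a weight in $[0,1]$ to every mixed pair so that each page has weight at most $N-k$, while the weights fall short of $1$ by at most $k^2/2+4m$ in total. The weight of a pair measures the growth of a suitable notion of length when the interval between its two vertices is extended by one vertex. This length depends on the letters \emph{outside} the interval.

Let $\lambda\geq0$ be a real number. For a word $u=u_1\cdots u_\ell$ and letters $s,t$, define
\[
 d_{st}(u)=\min_\sigma\Big(\#\{1\leq i\leq\ell\mid\sigma_i\neq u_i\}+\lambda\cdot\#\{0\leq i\leq\ell\mid\sigma_i\neq\sigma_{i+1}\}\Big),
\]
where $\sigma=\sigma_0\cdots\sigma_{\ell+1}$ ranges over all binary words with $\sigma_0=s$ and $\sigma_{\ell+1}=t$. This is the familiar cost of approximating $u$ by a word with few runs. Duplicating a letter of $\sigma$ preserves the number of changes, and deleting a letter does not increase it. Therefore
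\begin{equation}\label{eq:concat}
 d_{st}(uv)=\min_{r\in\{0,1\}}\big(d_{sr}(u)+d_{rt}(v)\big).
\end{equation}
The quantity $d_{01}(w)+\lambda$ is continuous and unbounded in $\lambda$, and it vanishes for $\lambda=0$. So we can fix $\lambda$ such that
\begin{equation}\label{eq:lambda}
 d_{01}(w)+\lambda=k-1.
\end{equation}
For $0\leq i\leq j\leq N$ and $s\in\{0,1\}$, let
\begin{align*}
 f_s(i)&=d_{0s}(w_1\cdots w_i), & D_s(i,j)&=j-i+f_s(i)+g_s(j),\\
 g_s(j)&=d_{s0}(\bar w_{j+1}\cdots\bar w_N), & D(i,j)&=\min\{D_0(i,j),D_1(i,j)\}.
\end{align*}
By~\eqref{eq:concat}, we have
\begin{equation}\label{eq:splice}
 D(i,j)=j-i+d_{00}(w_1\cdots w_i\,\bar w_{j+1}\cdots\bar w_N).
\end{equation}

We collect some properties of these functions. Applying~\eqref{eq:concat} with one empty word gives $|f_0-f_1|\leq\lambda$ and $|g_0-g_1|\leq\lambda$. The one-letter word $s$ has $d_{ss}=0$, $d_{s\bar s}=d_{\bar ss}=\lambda$, and $d_{\bar s\bar s}=\min\{1,2\lambda\}$. For a vertex $z$ with $w_z=s$, we thus get
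\begin{equation}\label{eq:recursion}
\begin{aligned}
 f_s(z)&=f_s(z-1), &\quad f_{\bar s}(z)&=\min\{f_{\bar s}(z-1)+1,\ f_s(z)+\lambda\},\\
 g_{\bar s}(z-1)&=g_{\bar s}(z), &\quad g_s(z-1)&=\min\{g_s(z)+1,\ g_{\bar s}(z-1)+\lambda\}.
\end{aligned}
\end{equation}
In particular, decreasing $i$ by one or increasing $j$ by one raises each of $D_0(i,j)$, $D_1(i,j)$, and $D(i,j)$ by an amount in $[0,1]$.

Next, we describe the values for $i=j$ by
\[
 \alpha(i)=k-1-D_1(i,i)\quad\text{and}\quad\beta(i)=k-1-D_0(i,i).
\]
Since $d_{r1}(w_{i+1}\cdots w_N)=g_{\bar r}(i)$, equations~\eqref{eq:concat} and~\eqref{eq:lambda} yield
$k-1=\lambda+\min\{f_0(i)+g_1(i),\,f_1(i)+g_0(i)\}$. Hence
\begin{equation}\label{eq:alpha-beta}
\begin{aligned}
 \alpha(i)&=\lambda+\min\{f_0(i)-f_1(i),\ g_0(i)-g_1(i)\}\geq0,\\
 \beta(i)&=\lambda+\min\{f_1(i)-f_0(i),\ g_1(i)-g_0(i)\}\geq0.
\end{aligned}
\end{equation}
As $g_0(N)=0$ and $g_1(N)=\lambda$, we have $\alpha(N)=0$.

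Finally, let $T(i,j)=(D(i,j)-k)_+$, and note that $T(i,i)=0$. For a mixed pair $i<j$ we have $w_i=\bar w_j$, so the words in~\eqref{eq:splice} for $(i,j)$ and for $(i-1,j-1)$ coincide. We may therefore define its \emph{weight} as
\begin{equation}\label{eq:weight}
 \omega(i,j)=T(i,j)-T(i,j-1)=T(i-1,j-1)-T(i,j-1)\in[0,1].
\end{equation}

\begin{lemma}\label{lem:page-weight}
Every page consisting of mixed pairs has total weight at most $N-k$.
\end{lemma}
\begin{proof}
We first show that all vertices $i<h<j$ satisfy
\begin{equation}\label{eq:superadditive}
 T(i,h)+T(h-1,j-1)\leq T(i,j-1).
\end{equation}
If a term on the left vanishes, then this holds by monotonicity. Otherwise choose $s$ with $D(i,j-1)=D_s(i,j-1)$. We have $D_s(h-1,h)\leq D_s(h,h)+1\leq k$ by~\eqref{eq:alpha-beta}, and so
\begin{align*}
 D(i,h)+D(h-1,j-1)&\leq D_s(i,h)+D_s(h-1,j-1)\\
 &=D_s(i,j-1)+D_s(h-1,h)\leq D(i,j-1)+k.
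\end{align*}
Subtracting $2k$ gives~\eqref{eq:superadditive}.

Now fix a page. For $i<j$, let $S(i,j)$ be the total weight of its edges with both endpoints in $[i,j]$. We prove $S(i,j)\leq\min\{T(i,j),T(i-1,j-1)\}$ by induction on $j-i$. By~\eqref{eq:weight} and monotonicity, it suffices to show that the edges in $[i,j]$ other than $ij$ have weight at most $T(i,j-1)$. For $j=i+1$ there are no such edges. Otherwise let $h$ be the largest neighbor of $i$ on the page with $i<h<j$, or $h=i+1$ if there is none. Since no edges cross, every edge in question lies in $[i,h]$ or in $[h,j]$. Their weight is thus at most $T(i,h)+T(h-1,j-1)$, and~\eqref{eq:superadditive} completes the induction.

The whole page has weight $S(1,N)\leq T(0,N)=N-k$.\qed
\end{proof}

\begin{lemma}\label{lem:deficit}
The sum of $1-\omega(i,j)$ over all mixed pairs is at most $k^2/2+4m$.
\end{lemma}
\begin{proof}
For a vertex $z$, let
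\[
 a_z=f_1(z)-f_1(z-1)\quad\text{and}\quad b_z=g_0(z-1)-g_0(z).
\]
These numbers lie in $[0,1]$ and vanish if $z$ is a one. The following facts are read off from~\eqref{eq:recursion} and~\eqref{eq:alpha-beta}, where a dot stands for an arbitrary admissible argument. If $z$ is a zero, then
\begin{itemize}
 \item[(Z1)] $D_0(z-1,\cdot)=D_0(z,\cdot)+1$ and $D_1(\cdot,z)=D_1(\cdot,z-1)+1$,
 \item[(Z2)] $\alpha(z)=\alpha(z-1)-a_z$ and $\beta(z-1)=\beta(z)-b_z$,
 \item[(Z3)] $a_z<1$ implies $f_1(z)=f_0(z)+\lambda$, hence $\alpha(z)=0$ and $D(z,\cdot)=D_0(z,\cdot)$,
 \item[(Z4)] $b_z<1$ implies $g_0(z-1)=g_1(z-1)+\lambda$, hence $\beta(z-1)=0$ and $D(\cdot,z-1)=D_1(\cdot,z-1)$.
\end{itemize}
If $z$ is a one, then
\begin{itemize}
 \item[(O1)] $D_1(z-1,\cdot)=D_1(z,\cdot)+1$ and $D_0(\cdot,z)=D_0(\cdot,z-1)+1$,
 \item[(O2)] $\alpha(z)\geq\alpha(z-1)$ and $\beta(z-1)\geq\beta(z)$,
 \item[(O3)] $\alpha(z-1)>0$ implies $g_1(z-1)=g_1(z)+1$, hence $D_1(\cdot,z)=D_1(\cdot,z-1)$,
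 \item[(O4)] $\beta(z)>0$ implies $f_0(z)=f_0(z-1)+1$, hence $D_0(z-1,\cdot)=D_0(z,\cdot)$.
\end{itemize}
For every pair of vertices $i<j$, mixed or not, we define
\begin{align*}
 x_{ij}&=1-T(i-1,j-1)+T(i,j-1),\\
 y_{ij}&=1-T(i,j)+T(i,j-1),\quad\text{and}\\
 \Phi_{ij}&=b_j\,x_{ij}+a_i\,y_{ij}-a_i\,b_j.
\end{align*}
For mixed pairs we have $x_{ij}=y_{ij}=1-\omega(i,j)$, and for pairs of ones we have $\Phi_{ij}=0$. We bound the sum of all $\Phi_{ij}$ by telescoping, compare $\Phi_{ij}$ with $1-\omega(i,j)$ on the mixed pairs, and let the pairs of zeros pay for the errors.

\paragraph{Step 1: All pairs.}
Let $r_j=(k-D(0,j-1))_+$. By~\eqref{eq:splice}, we have $D(0,j-1)=j-1+g_0(j-1)$ and $D(i,N)=N-i+f_0(i)$. Hence
\begin{align*}
 \sum_{i=1}^{j-1}x_{ij}&=j-1-T(0,j-1)=k-g_0(j-1)-r_j,\\
 \sum_{j=i+1}^{N}(y_{ij}-b_j)&=N-i-T(i,N)-g_0(i)\leq k-f_0(i)-g_0(i)=\beta(i)+1.
\end{align*}
Moreover, $b_j$ is the length of the interval $[g_0(j),g_0(j-1)]$, which gives
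\[
 \sum_j b_j\big(k-g_0(j-1)\big)\leq\int_0^{g_0(0)}(k-t)\,dt\leq\frac{k^2}2.
\]
Writing $Z$ for the set of zeros, we obtain
\begin{equation}\label{eq:step1}
 \sum_{i<j}\Phi_{ij}\leq\frac{k^2}{2}+\sum_{z\in Z}\Big(a_z\big(\beta(z)+1\big)-b_zr_z\Big).
\end{equation}

\paragraph{Step 2: Mixed pairs.}
Fix a zero $z$. For a one $i<z$, we have $1-\omega(i,z)-\Phi_{iz}=(1-b_z)x_{iz}$. Suppose that $b_z<1$. By (Z4) and (O1), the interval from $D(i,z-1)$ to $D(i-1,z-1)$ has length $1$, so $x_{iz}$ is the length of its part below $k$. For different $i$, these intervals have disjoint interiors, and they all lie above $D(z-1,z-1)=k-1-\alpha(z-1)$. So the sum of $x_{iz}$ over all ones $i<z$ is at most $\alpha(z-1)+1$.

For a one $j>z$, we have $1-\omega(z,j)-\Phi_{zj}=(1-a_z)y_{zj}$. If $a_z<1$, then by (Z3) and (O1) the interval from $D(z,j-1)$ to $D(z,j)$ has length $1$ and lies above $D(z,z)=k-1-\beta(z)$. As before, the sum of $y_{zj}$ over all ones $j>z$ is at most $\beta(z)+1$. Together,
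\begin{multline}\label{eq:step2}
 \sum_{i<j\text{ mixed}}\big(1-\omega(i,j)-\Phi_{ij}\big)\\
 \leq\sum_{z\in Z}\Big((1-b_z)\big(\alpha(z-1)+1\big)+(1-a_z)\big(\beta(z)+1\big)\Big).
\end{multline}

\paragraph{Step 3: Pairs of zeros.}
Let $i<j$ be zeros. If $D(i,j-1)=D_1(i,j-1)$, then
\[
 D(i-1,j-1)\leq D_1(i-1,j-1)=D(i,j-1)+1-a_i,
\]
and so $x_{ij}\geq a_i$. Otherwise $D(i,j)\leq D_0(i,j)=D(i,j-1)+1-b_j$, and so $y_{ij}\geq b_j$. In both cases $\Phi_{ij}\geq0$. Call the pair \emph{short} if $D(i,j-1)\leq k-1$ and at least one of $a_i$ and $b_j$ equals $1$. A short pair has $x_{ij}=y_{ij}=1$ and thus $\Phi_{ij}=1$.

For a zero $z$, let $c_z=\lfloor\beta(z-1)\rfloor$ if $b_z=1$, and $c_z=\lfloor\alpha(z)\rfloor$ if $b_z<1$. We claim that
\begin{equation}\label{eq:step3}
 \sum_{i<j\text{ zeros}}\Phi_{ij}+\sum_{z\in Z}b_zr_z\geq\sum_{z\in Z}c_z.
\end{equation}
To prove this, we assign short pairs to every zero $z$.

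First let $b_z=1$. Consider some $0\leq i<z$ such that the number $t$ of zeros among $i+1,\dots,z-1$ is less than $c_z$. By (Z2) and (O2), all of $\beta(i),\dots,\beta(z-1)$ are at least $\beta(z-1)-t\geq1$. Then (Z1) and (O4) give
\begin{equation}\label{eq:walk}
 D_0(i,z-1)=k-1-\beta(z-1)+t\leq k-1-(c_z-t).
\end{equation}
In particular, if $i$ is one of the $c_z$ nearest zeros to the left of $z$, then $(i,z)$ is short, and we assign it to $z$. Note that $b_i=1$ for such an $i$, since otherwise $\beta(i)=b_i<1$ by (Z2) and (Z4). If there are only $t<c_z$ zeros to the left of $z$, then~\eqref{eq:walk} for $i=0$ shows that $r_z\geq c_z-t$. So the number of pairs assigned to $z$ plus $b_zr_z$ is always at least $c_z$.

Now let $b_z<1$. If there are $t$ zeros among $z+1,\dots,j$, then $\alpha(j)\geq\alpha(z)-t$ by (Z2) and (O2). As $\alpha(N)=0$, there are at least $c_z$ zeros to the right of $z$. Let $j$ be the $t$-th of them, where $1\leq t\leq c_z$. Then $\alpha(z),\dots,\alpha(j-1)$ are positive, so (Z1) and (O3) give
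\[
 D_1(z,j-1)=k-1-\alpha(z)+(t-1)\leq k-1,
\]
and (Z3) gives $a_z=1$. Hence $(z,j)$ is short, and we assign these $c_z$ pairs to $z$.

A pair $(i,j)$ is assigned to $j$ only if $b_i=1$, and to $i$ only if $b_i<1$. So no pair is assigned twice, and~\eqref{eq:step3} follows.

\paragraph{Step 4: Summing up.}
Adding~\eqref{eq:step1} and~\eqref{eq:step2} and using~\eqref{eq:step3}, we get
\[
 \sum_{i<j\text{ mixed}}\big(1-\omega(i,j)\big)\leq\frac{k^2}2+\sum_{z\in Z}\Big(\beta(z)+1+(1-b_z)\big(\alpha(z-1)+1\big)-c_z\Big).
\]
If $b_z=1$, then $\beta(z)=\beta(z-1)+1<c_z+2$, and the term of $z$ is less than $3$. If $b_z<1$, then $\beta(z)=b_z$ and $\alpha(z-1)\leq\alpha(z)+1<c_z+2$, and the term of $z$ is at most $b_z+1+3(1-b_z)\leq4$. As $|Z|=m$, the lemma follows.\qed
\end{proof}

If the edges of $G$ are partitioned into $k$ pages, then Lemmas~\ref{lem:page-weight} and~\ref{lem:deficit} give
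\[
 |E(G)|=\sum_{ij\in E(G)}\omega(i,j)+\sum_{ij\in E(G)}\big(1-\omega(i,j)\big)\leq k(N-k)+\frac{k^2}2+4m,
\]
which proves Theorem~\ref{thm:density}. For $G=K_{m,n}$ and $k=\pn(K_{m,n})$, this inequality is equivalent to $(N-k)^2\leq m^2+n^2+8m$. As $8m<6\sqrt{m^2+n^2}$, we get $N-k<\sqrt{m^2+n^2}+3$. This is the lower bound of Theorem~\ref{thm:page-number}.

\subsection{Upper Bound}

Consider two disjoint intervals of vertices of $K_{m,n}$. A set of pairwise crossing edges between them is the same as a common subsequence of the word on the first interval and the complement of the word on the second. So we look for many words for which such subsequences are short.

Following Bukh, Guruswami, and H{\aa}stad~\cite{bgh-17}, each word alternates between long segments in which one letter dominates and the other letter is interspersed periodically as \emph{dirt}. The longer the segments of a word are, the finer is its dirt. For $m=n$, Lemma~\ref{lem:words} below is essentially their result. For $m<n$, the two kinds of segments need different lengths and different amounts of dirt.

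Let $p_0=m/N$, $p_1=n/N$, $q_s=1-p_s$, and $\gamma=1-\sqrt{p_0^2+p_1^2}$. Then $\gamma N$ is the main term in Theorem~\ref{thm:page-number}, and we have $0<\gamma<\min\{p_0,p_1\}$ and $2\gamma-\gamma^2=2p_0p_1$. For $s\in\{0,1\}$, define
\[
 \delta_s=\frac{q_s-\gamma}{2q_s-\gamma}\in(0,1/2)
 \quad\text{and}\quad
 \theta_s=\frac{(p_s-\gamma)(2q_s-\gamma)}{\gamma}>0.
\]
We have $\theta_0+\theta_1=(4p_0p_1-3\gamma+2\gamma^2)/\gamma=1$ and $\theta_s(1-2\delta_s)=p_s-\gamma$. These two identities and the definition of $\delta_s$ give
\begin{equation}\label{eq:parameters}
 \theta_0\delta_0+\theta_1\delta_1=\gamma,\qquad
 \theta_s(1-\delta_s)+\theta_{\bar s}\delta_{\bar s}=p_s,\qquad
 \Big(1-\frac{\gamma}{q_s}\Big)(1-\delta_s)=\delta_s.
\end{equation}

Let $R\geq2$ be an integer and $K=R^2$. For $i=1,\dots,K$, we define an infinite word $W_i$ with the \emph{long period} $L_i=R^{K+i}$ and the \emph{short period} $\ell_i=R^{K+1-i}$. A position $t\geq0$ has \emph{type} $0$ if $(t\bmod L_i)<\theta_0L_i$, and type $1$ otherwise. A position $t$ of type $s$ carries the letter $\bar s$ if $(t\bmod\ell_i)<\delta_s\ell_i$, and the letter $s$ otherwise. A \emph{segment} is a maximal interval of positions of the same type. Every factor of $W_i$ of length $x$ has the following properties.
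\begin{itemize}
 \item[(W1)] It meets $\Oh(x/L_i+1)$ segments and has $\theta_sx\pm\Oh(x/R+L_i)$ positions of type $s$.
 \item[(W2)] If it lies in a segment of type $s$, then it has $\delta_sx\pm\Oh(x/R+\ell_i)$ letters $\bar s$.
 \item[(W3)] It has $\Oh(x/\ell_i+1)$ runs and $p_sx\pm\Oh(x/R+L_i)$ letters $s$.
\end{itemize}
Indeed, all periods are at least $R$, and rounding causes an error of at most one per period. This gives (W1) and (W2). The letter count in (W3) follows from these and~\eqref{eq:parameters}, and the run count is immediate from the definition.

\begin{lemma}\label{lem:words}
Let $i\neq j$, let $u$ be a factor of $W_i$ of length $x$, and let $v$ be the complement of a factor of $W_j$ of length $y$. Every common subsequence of $u$ and $v$ has length at most
\[
 \gamma(x+y)+\Oh\big((x+y)/R+R^{2K}\big).
\]
\end{lemma}
\begin{proof}
Complementing both words exchanges the roles of $i$ and $j$, so we may assume $i>j$. Then $\ell_i\leq\ell_j/R$ and $L_j\leq L_i/R$.

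First suppose that $u$ lies in a single segment, say of type $s$. Cut the common subsequence into pieces according to the runs of $v$, and cut $u$ into corresponding disjoint factors. By (W3), there are $\Oh(y/\ell_j+1)$ pieces. Consider a piece, which consists of $z$ equal letters from a factor of $u$ of length $x'$. If its letter is $\bar s$, then $z\leq\delta_sx'+\Oh(x'/R+\ell_i)$ by (W2). If its letter is $s$, then (W2) and~\eqref{eq:parameters} give
\[
 z=\Big(1-\frac\gamma{q_s}\Big)z+\frac{\gamma}{q_s}z\leq\delta_sx'+\frac{\gamma}{q_s}z+\Oh(x'/R+\ell_i).
\]
By (W3), the word $v$ has at most $q_sy+\Oh(y/R+L_j)$ letters $s$. Since $\gamma/q_s<1$, the total length of all pieces is at most
\begin{equation}\label{eq:one-segment}
 \delta_sx+\gamma y+\Oh\big((x+y)/R+L_j\big).
\end{equation}

In general, cut $u$ at the segment boundaries into $\Oh(x/L_i+1)$ factors, and cut the subsequence and $v$ accordingly. We add up~\eqref{eq:one-segment} over all parts. By (W1) and~\eqref{eq:parameters}, the first terms sum to at most $\gamma x+\Oh(x/R+L_i)$. The error terms sum to $\Oh((x+y)/R+L_j)$. As $L_j\leq L_i\leq R^{2K}$, the lemma follows.\qed
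\end{proof}

A bound on the number of pairwise crossing edges does not by itself give the same bound on the number of pages. We therefore group the edges into bands within which crossing is a partial order.

\begin{lemma}\label{lem:page-UB}
We have $\pn(K_{m,n})\leq\gamma N+\Oh\big(N/(\log N)^{1/3}\big)$.
\end{lemma}
\begin{proof}
We may assume that $N$ is large. Let $R=\lfloor(\log N)^{1/3}\rfloor$, $K=R^2$, and $L=\lfloor N/K\rfloor$. Then $R^{2K}=N^{o(1)}\leq L/R$. Take $K$ consecutive \emph{blocks} of $L$ vertices each, label the $i$-th block with the first $L$ letters of $W_i$, and join all mixed pairs. By (W3), this complete bipartite graph has classes of sizes $m\pm\Oh(N/R)$ and $n\pm\Oh(N/R)$. Surplus vertices can be deleted, and missing vertices can be added on one new page each. So it suffices to partition this graph into $\gamma N+\Oh(N/R)$ pages.

An \emph{$(i,j)$-edge} has its left endpoint in block $i$ and its right endpoint in block $j$. The $(i,j)$-edges with $i\leq R$ are covered by $RL$ stars. An $(i,j)$-edge with $j-i<R$ has endpoints at distance less than $RL$. Grouping these edges by their left endpoint modulo $RL$ yields $RL$ pages. This uses $2RL=\Oh(N/R)$ pages so far.

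All remaining edges satisfy $i>R$ and $j-i\geq R$. For $t=0,\dots,2R-1$, let the \emph{band} $E_t$ consist of those with $tR\leq i+j<(t+1)R$. In $E_t$ we have $2i<tR<2j$, so all left endpoints precede all right endpoints. Thus two edges of $E_t$ cross if and only if both endpoints of one strictly precede the respective endpoints of the other. This relation is a partial order whose antichains are pages. By Mirsky's theorem~\cite{m-71}, $E_t$ can be partitioned into as many pages as a longest chain has edges.

Along a chain, both $i$ and $j$ are non-decreasing, and $i+j$ takes at most $R$ values. So the chain meets at most $R+1$ blocks and splits into at most $R$ parts on which $(i,j)$ is constant. Each part is a common subsequence of a factor of $W_i$ and the complement of a factor of $W_j$, namely of the factors spanned by its left and right endpoints. These factors occupy pairwise disjoint sets of vertices, so their total length is at most $(R+1)L$. By Lemma~\ref{lem:words}, the chain has at most
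\[
 \gamma(R+1)L+\Oh(L+R\cdot R^{2K})=\gamma RL+\Oh(L)
\]
edges.

Finally, let $t<R$. The edges of $E_t$ satisfy $j<(t+1)R-i<tR$, and the edges of $E_{t+R}$ satisfy $i\geq tR+K-j\geq tR$. So $E_t$ lies entirely to the left of $E_{t+R}$, and the two bands can share their pages. All bands together need at most $R(\gamma RL+\Oh(L))\leq\gamma N+\Oh(N/R)$ pages.\qed
\end{proof}

This completes the proof of Theorem~\ref{thm:page-number}. It also shows that Theorem~\ref{thm:density} is asymptotically tight. Indeed, $K_{m,n}$ has $(\gamma-\gamma^2/2)N^2$ edges, and $\gamma$ ranges over $(0,1-1/\sqrt2]$ as $p_0$ ranges over $(0,1/2]$. Hence for every fixed $0<c\leq1-1/\sqrt2$, the largest number of edges of an $N$-vertex bipartite graph with page number at most $cN$ is $(c-c^2/2+o(1))N^2$. For $c=1-1/\sqrt2$, this reaches the trivial bound $N^2/4$.

\section{Local and Union Queue Numbers}
\label{sec:local-queue}

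We write $\rho(m,n)=(m+n-\sqrt{m^2+n^2})/2$. This is the smaller root of the polynomial $2x^2-2(m+n)x+mn$. The lower bound of Theorem~\ref{thm:local-queue} adapts the argument of Felsner et al.~\cite{fmuv-21} for complete graphs.

\begin{lemma}\label{lem:queue-LB}
We have $\lqn(K_{m,n})\geq\rho(m,n)$.
\end{lemma}
\begin{proof}
Consider a partition into queues such that every vertex meets at most $k$ of them. We may assume $k\leq m$. Within its queue, every edge is the longest edge with its right endpoint or the shortest edge with its left endpoint, since otherwise two edges of the queue nest.

A vertex $v$ with $d_v$ neighbors to its left is the right endpoint of at most $\min\{k,d_v\}=k-(k-d_v)_+$ edges of the first kind. Mark the first $k$ vertices of each class. Then $(k-d_v)_+$ is the number of marked neighbors to the right of $v$. Each of the $k^2$ edges between marked vertices contributes to one of these numbers, so there are at most $kN-k^2$ edges of the first kind. The same count from the right applies to the second kind. Hence $mn\leq2kN-2k^2$, which implies $k\geq\rho(m,n)$.\qed
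\end{proof}

For the upper bound, we use that $K_{2,s}$ is a queue if its $s$ vertices of one class lie between the other two. As in~\cite{fmuv-21}, we allow a few conflicts and remove them with Proposition~\ref{prop:stars}.

\begin{lemma}\label{lem:queue-UB}
We have $\uqn(K_{m,n})\leq\rho(m,n)+\Oh(\sqrt n)$.
\end{lemma}
\begin{proof}
Let $t$ be the least even integer with $t^2\geq n$, and let $h=\lceil m/(2t)\rceil\leq t/2$. Enlarging both classes by $\Oh(\sqrt n)$ vertices changes $\rho$ by $\Oh(\sqrt n)$, so we may assume $m=2ht$ and $n=t^2$. Let $k=\lceil\rho(2h,t)\rceil$. Then $k\leq h$ and $kt\leq\rho(m,n)+t$.

We first order and orient the smaller graph $K_{2h,t}$. Split its first class into sets $A_1,A_2$ of size $h$ and its second class into sets $B_1,B_2,B_3$ of sizes $k$, $t-2k$, and $k$. Order them as $B_1\prec A_1\prec B_2\prec A_2\prec B_3$. Direct all edges from $A_1$ to $B_1$ and from $A_2$ to $B_3$. The other edges form two copies of $K_{h,t-k}$, one between $A_1$ and $B_2\cup B_3$, and one between $B_1\cup B_2$ and $A_2$. By the choice of $k$, we have $k^2-(2h+t)k+ht\leq0$, that is, $h(t-k)\leq k(h+t-k)$. As $xy/(x+y)$ is increasing in $x$ and $y$, every subgraph of $K_{h,t-k}$ has at most $k$ times as many edges as vertices. By Hall's theorem, both copies can be oriented with out-degrees at most $k$. Now every vertex has at most $k$ outgoing arcs to the left and at most $k$ to the right. On each side, we give these arcs distinct colors from $\{1,\dots,k\}$.

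Replace every vertex by a block of $t$ consecutive vertices, numbered by $\mathbb Z_t$. This yields an ordering of $K_{m,n}$. Give every block $V$ an index $\iota(V)\in\mathbb Z_t$ such that blocks of the same class have distinct indices. For a color $c$ and $\tau\in\mathbb Z_t$, the edge set $Q_{c,\tau}$ contains one star for every arc $V\to X$ of color $c$. The leaves of this star are the vertices of $V$, and its center is vertex $\tau+\iota(V)$ of $X$. The $kt$ sets $Q_{c,\tau}$ partition the edges.

In each $Q_{c,\tau}$, every vertex is the center of at most one star, and every block is the leaf set of at most two stars, whose centers lie on opposite sides of the block. Remove from $Q_{c,\tau}$ all edges whose leaf is also a center in $Q_{c,\tau}$. Every remaining component is a star or a graph $K_{2,s}$ as described above, so we are left with a union queue. A vertex is a center in at most $t$ of the sets and thus is the leaf of at most $2t$ removed edges. By Proposition~\ref{prop:stars}, we need at most $kt+4t+2$ union queues in total.\qed
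\end{proof}

\section{Local and Union Page Numbers}
\label{sec:local-page}

In this section, $m=n$ and $N=2n$. We place the vertices at unit distances on a circle of circumference $N$, and write $\len(e)$ for the length of the shorter arc between the endpoints of an edge $e$. As for complete graphs~\cite{fmuv-21}, a page can have many more edges than vertices only by using short edges, and these are in limited supply.

\begin{lemma}\label{lem:local-page-LB}
We have $\lpn(K_{n,n})\geq 7n/16-1/2$.
\end{lemma}
\begin{proof}
Let $z(e)=(1/2-2\len(e)/N)_+$. We claim that every non-empty page $P$ with vertex set $V_P$ satisfies
\begin{equation}\label{eq:excess}
 |P|\leq|V_P|+\sum_{e\in P}z(e).
\end{equation}
Identify an edge $e=ij$ with the interval $[i,j]$, and let $x(e)=(j-i)/N$ and $\xi(e)=(x(e)-1/4)_+$. Then $z(e)\geq1/2-2x(e)+2\xi(e)$. The \emph{roots} are the maximal intervals of $P$, and the \emph{children} of $e$ are the maximal intervals of $P$ properly contained in $e$. Let $\Delta(e)$ be $\xi(e)$ minus the sum of $\xi$ over the children of $e$. As the children have disjoint interiors, $\Delta(e)\geq0$. The sum of all $\Delta(e)$ equals the sum of $\xi$ over the roots.

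Call $e$ \emph{closed} if its children cover it, and let $F$ be the number of closed edges. In every cycle of $P$, the first and the last vertex are joined by a closed edge. Hence $|P|\leq|V_P|-1+F$. A closed edge $e$ has at least three children because there are no triangles. So the sum of $z$ over its children is at least
\[
 3/2-2x(e)+2\big(\xi(e)-\Delta(e)\big)\geq1-2\Delta(e).
\]
Summing over all closed edges, we get
\[
 \sum_{e\in P}z(e)\geq F-\sum_{e\text{ root}}\big(2\xi(e)-z(e)\big).
\]
The last sum is at most $1$. Indeed, if exactly one root $e$ has $\xi(e)>0$, then this follows from $z(e)\geq1/2-2(1-x(e))=2\xi(e)-1$. Otherwise the sum of $\xi$ over the roots is at most $1/2$. This proves~\eqref{eq:excess}.

A uniformly random arc of length $N/4$ contains both endpoints of $e$ with probability $z(e)/2$. Every such arc contains at most $n/2+1$ vertices, which span at most $(n+2)^2/16$ edges. So the sum of $z$ over all edges is at most $(n+2)^2/8$. If every vertex meets at most $k$ pages, then adding up~\eqref{eq:excess} gives $n^2\leq2nk+(n+2)^2/8$, and thus $k\geq7n/16-1/2$.\qed
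\end{proof}

The matching construction uses the method of~\cite{fmuv-21} of rotating a few outerplanar graphs whose edges have distinct lengths.

\begin{lemma}\label{lem:union-page-UB}
We have $\upn(K_{n,n})\leq7n/16+44$.
\end{lemma}
\begin{proof}
It suffices to find $14t+30$ union pages for $n=32t$. Let the vertex set be $\mathbb Z_{64t}$, with the even and the odd vertices as the two classes. The edge lengths are the odd numbers below $32t$.

For $i=0,\dots,t-1$, let $O_i$ consist of the convex octagon on the vertices
\[
 16th\quad\text{and}\quad16th+8i+2h+1\qquad(h=0,1,2,3),
\]
together with the chords from $0$ to $16t+8i+3$ and from $32t$ to $48t+8i+7$. Each $O_i$ is a page. The sides of the octagons realize all odd lengths below $16t$, and the chords realize all lengths $\ell\equiv3\pmod4$ between $16t$ and $24t$. So the rotations $O_i+r$ with $r\in\mathbb Z_{64t}$ cover all edges of these lengths.

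For fixed $i$, the graphs $O_i+r$ with $r=0,2,\dots,16t-8$ are vertex-disjoint because $0\leq2h+r<16t$. They form a union page. Rotating it by $16th$ and by $16th+1$ for $h=0,1,2,3$, we get $8t$ union pages over all $i$. These contain every $O_i+r$ unless $r\bmod16t\geq16t-6$. Every edge of $O_i+r$ has an endpoint congruent to $r$ modulo $16t$. So the missing rotations are covered by $24$ stars.

The remaining lengths form two progressions $\{c+dj\mid0\leq j<8t/d\}$, where $(c,d)$ is $(16t+1,4)$ or $(24t+1,2)$. For each progression and each vertex $v$, take the star with center $v$ and leaves $v+c+dj$. Group the stars of a progression by the value of $\lfloor(v\bmod8t)/d\rfloor$. This gives $2t+4t$ groups, and in each group every vertex is a leaf of exactly one star. Removing the edges whose leaf is also a center in the same group turns the groups into star forests. Every vertex is the leaf of at most two removed edges, so six more star forests suffice for these by Proposition~\ref{prop:stars}. In total, we use $8t+24+6t+6=14t+30$ union pages.\qed
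\end{proof}

Lemmas~\ref{lem:local-page-LB} and~\ref{lem:union-page-UB} prove Theorem~\ref{thm:local-page}.

\section{Conclusions}

Together with $\qn(K_{n,n})=\lceil n/2\rceil$, our results give the leading coefficients of all six parameters of $K_{n,n}$:
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
 & classical & union & local\\\hline
 pages & $2-\sqrt2$ & $7/16$ & $7/16$\\
 queues & $1/2$ & $1-1/\sqrt2$ & $1-1/\sqrt2$
\end{tabular}
\end{center}
In each of the three settings, $K_{n,n}$ needs more pages than queues by a constant factor.

Our vertex ordering for Theorem~\ref{thm:page-number} uses many well-separated periods, and this is why the error term decreases so slowly. We do not know whether this is necessary.

\begin{question}
What is the order of $\pn(K_{n,n})-(2-\sqrt2)n$?
\end{question}

The octagons of Lemma~\ref{lem:union-page-UB} use both classes equally often, and Theorem~\ref{thm:local-page} covers only the balanced case.

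\begin{question}
What are the local and the union page number of $K_{m,n}$ for $m<n$?
\end{question}

\end{document}
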